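# LOCAL MINIMAX GOODNESS-OF-FIT TESTING FROM INDIRECT OBSERVATIONS

Claude

*Autonomous unpublished manuscript*

Random vectors with an unknown Hölder density $f$ are recorded with additive noise of known law, and the hypothesis $f=f_0$ is to be tested. The minimax theory of this problem was built in the $\mathbb L_2$ norm, which is insensitive to tails. Butucea (2007) asked for tests in the supremum, Kullback and $\chi^2$ distances. We answer this question, and we also treat the total variation and Hellinger distances.

For a class of polynomial noises containing the Laplace and gamma laws, one variational formula gives the minimax testing rate in total variation for every null density in the Hölder class. Its constants are uniform in the null density, the Hölder radius, the noise level and the sample size. Under a flatness condition on the null, the same formula gives the Hellinger, Kullback and $\chi^2$ rates against alternatives with bounded likelihood ratio. For Laplace-type noise the Hellinger result holds against all alternatives. Against all alternatives, testing in the other two divergences is impossible.

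The formula shows that a null hypothesis can become harder to test once its tails are lighter than those of the noise. We also obtain the rates in supremum norm and under exponential noise.

## 1. Introduction

Let
$$Y_i=X_i+\tau\varepsilon_i,\qquad i=1,\dots,n,\tag{1}$$
be observations from the *convolution model* in $\mathbb R^d$, with $n\ge2$. All variables on the right are independent. The $X_i$ have unknown density $f$, the $\varepsilon_i$ have a common known law, and the noise level $\tau\ge0$ is known. Write $G$ for the law of $\tau\varepsilon_i$, so that $Y_i$ has density $f\star G$.

Let $|x|$ be the maximum norm and $B(x,r)$ the open cube with center $x$ and half-side $r$. For $\beta>0$, let $\lfloor\beta\rfloor$ be the largest integer strictly less than $\beta$. The *Hölder class* $\mathcal H(\beta,L)$ consists of the probability densities satisfying
$$|\partial^\alpha f(x)-\partial^\alpha f(y)|\le L|x-y|^{\beta-\lfloor\beta\rfloor}\quad\text{for all multi-indices of order }|\alpha|=\lfloor\beta\rfloor.\tag{2}$$
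Our main results concern *polynomial noise* of the following kind.

**Assumption (G).** The coordinates of $\varepsilon_i$ are independent. For the $k$th coordinate, with density $g_k$ and Laplace transform $M_k(w)=\int e^{wx}g_k(x)\,dx$, there exist $\sigma_k>1$, $b_+\in(0,\infty)$ and $b_-\in(0,\infty]$ with the following properties. First,
$$g_k(x)\le Ce^{b_\pm z}g_k(x\pm z),\qquad x\in\mathbb R,\ z>0,\tag{3}$$
where the condition with the minus sign is void if $b_-=\infty$. Second, $M_k$ is finite near the strip $-b_-/2\le\operatorname{Re}w\le b_+/2$, and on this strip
$$|M_k(w)|\ge c(1+|w|)^{-\sigma_k},\qquad |M_k^{(j)}(w)|\le C(1+|w|)^{-\sigma_k-j},\quad j=0,1,2.\tag{4}$$

Examples are the Laplace law ($b_\pm=1$), the gamma laws of shape $\sigma_k>1$ ($b_+=1$, $b_-=\infty$), and the symmetrized gamma laws with $M_k(w)=(1-w^2)^{-\sigma_k/2}$ ($b_\pm=3/2$). The assumption is stable under positive rescaling and under independent sums, for which one takes the smaller values of $b_\pm$. We put
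$$\sigma=\sigma_1+\dots+\sigma_d,\qquad A(h)=(1+\tau/h)^\sigma .$$
The noise attenuates an oscillation at scale $h$ by the factor $A(h)$.

Fix $f_0\in\mathcal H(\beta,L)$ and write $p_0=f_0\star G$. We test
$$H_0:f=f_0\qquad\text{against}\qquad H_1(\rho):f\in\mathcal G,\ D(f)\ge\rho .$$
The class $\mathcal G$ is either $\mathcal F=\mathcal H(\beta,2L)$ or $\mathcal F_B=\{f\in\mathcal F:f\le Bf_0\}$ with $B\ge2$. The separation $D(f)$ is $\|f-f_0\|_1$, $\|f-f_0\|_\infty$, or one of
$$H^2=\int(\sqrt f-\sqrt{f_0})^2,\qquad \mathrm{KL}=\int f\log\frac f{f_0},\qquad \chi^2=\int\frac{(f-f_0)^2}{f_0}.$$
Recall that $H^2\le\mathrm{KL}\le\chi^2$, and that $\chi^2\le(1+\sqrt B)^2H^2$ on $\mathcal F_B$.

**Definition 1.** Fix $0<\xi<1$ and let
$$\mathrm{Err}(\rho)=\inf_\Delta\Big\{P_{f_0}[\Delta=1]+\sup_{f\in H_1(\rho)}P_f[\Delta=0]\Big\},$$
where the infimum is over all tests and an empty supremum is $0$. We call $\rho_n$ the *minimax rate* for $D$ over $\mathcal G$ if, for some constants $\mathcal C^*,\mathcal C_*>0$,
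$$\mathrm{Err}(\mathcal C^*\rho_n)\le\xi\tag{5}$$
and
$$\mathrm{Err}(\mathcal C_*\rho_n)>\xi.\tag{6}$$

Butucea [2] introduced minimax testing in model (1). For $d=1$, Sobolev densities and polynomial noise, she obtained the $\mathbb L_2$ rate $n^{-2\beta/(4\beta+4\sigma+1)}$. Later work treats adaptation [3], circular and multiplicative errors [14, 10], and Gaussian inverse problems [9], again with quadratic separation.

That norm gives little weight to tails. Rearranging a mass $m$ spread over a volume $v$ changes a density by about $m$ in $\mathbb L_1$, but only by about $m/\sqrt v$ in $\mathbb L_2$. Butucea found in simulations that heavier-tailed alternatives were hard to detect. She posed the problem of testing in the $\mathbb L_\infty$, Kullback or $\chi^2$ distance [2, Section 2].

In a distance that sees the tails, the rate depends on the null hypothesis. For direct observations, such *local* rates were found in total variation by Valiant and Valiant [15] for discrete laws and by Balakrishnan and Wasserman [1] for densities with $\beta\le1$. Chhor and Carpentier [4] gave matching bounds, and covered $\beta>1$ under an additional restriction on the densities. Dubois, Berrett and Butucea [6] studied locally private data, where the statistician chooses the randomization. We know of no local rates for the convolution model.

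Our answer is the following quantity, defined for $q=1,2$:
$$\mathcal R_q=\sup\left\{\int (Lh^\beta)^qf_0^{1-q}\ :\ Lh^\beta\le f_0,\quad n^2L^4\int\frac{h^{4\beta+d}}{A(h)^4\,p_0^2}\le1\right\}.\tag{7}$$
The supremum is over measurable bandwidth functions $h(x)\ge0$, and the integrals are over $\{f_0>0\}$. The first constraint comes from positivity of the latent density. The second measures visibility in the observed density.

We prove that $\mathcal R_1$ is the rate in total variation. There is no condition on the tails, zeros or support of $f_0$, and the constants do not depend on $f_0$, $L$, $\tau$ or $n$. The direct model is the special case $\tau=0$. We also prove that $\mathcal R_2$ is the rate for the three divergences. Table 1 gives examples.

The noise law and $(\beta,L)$ are assumed known, and we do not obtain exact constants. The results on divergences need a flatness condition on $f_0$ when $\beta>2$. The results in supremum norm and for exponential noise are asymptotic, for a fixed null.

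Section 2 constructs the test. Section 3 states the theorems and proves the upper bounds, first for polynomial noise and then in the other setups. Section 4 proves the lower bounds. Two analytic lemmas are proved in the Appendix.

## 2. Methodology

In this section Assumption (G) holds. A change of scale preserves (7), the $\mathbb L_1$ distance and the divergences, and only modifies $L$ and $\tau$. We therefore take $L=1$ in all proofs for polynomial noise.

When $q=2$ we assume that $f_0$ is *flat*, in the sense of Ray and Schmidt-Hieber [13]:
$$|\partial^\alpha f_0|\le C_0L^{|\alpha|/\beta}f_0^{1-|\alpha|/\beta},\qquad1\le|\alpha|\le\lfloor\beta\rfloor.\tag{8}$$
This is void for $\beta\le1$. It is automatic for $1<\beta\le2$, because $0\le f_0(x)+\nabla f_0(x)\cdot y+CL|y|^\beta$ for all $y$. Gaussian, logistic and Student densities are flat for every $\beta$.

Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $\beta,d,\xi$ and the law of $\varepsilon_i$, and on $B,C_0$ when $q=2$.

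The variance of a quadratic statistic can be much larger under an alternative than under $H_0$, because $f\star G$ may far exceed $p_0$. We add a second statistic that rejects whenever this happens. For a measurable map $\Phi$ into a real separable Hilbert space, let $\mu_f=E_f\Phi(Y_1)$ and define
$$T=\sum_{k\ne l}\langle\Phi(Y_k)-\mu_{f_0},\Phi(Y_l)-\mu_{f_0}\rangle,\qquad S=\sum_{k\ne l}\langle\Phi(Y_k),\Phi(Y_l)\rangle^2,$$
$$\Delta_\Phi=I[\max(S,T)>C_\xi].\tag{9}$$

**Lemma 1.** *Suppose that $\|\Phi\|\le1$ and $n^2E_{f_0}\langle\Phi(Y_1),\Phi(Y_2)\rangle^2\le1$. There are constants $C_\xi,C'_\xi$, depending only on $\xi$, such that $P_{f_0}[\Delta_\Phi=1]\le\xi/4$, and $P_f[\Delta_\Phi=0]\le\xi/4$ whenever $n\|\mu_f-\mu_{f_0}\|\ge C'_\xi$.*

*Proof.* Put $\Sigma=E_f[\Phi\otimes\Phi]$, $s=n^2\|\Sigma\|_{HS}^2=n^2E_f\langle\Phi(Y_1),\Phi(Y_2)\rangle^2$ and $\theta=n^2\|\mu_f-\mu_{f_0}\|^2$. The covariance of $\Phi(Y_1)$ is dominated by $\Sigma$, and $\|\Sigma\|_{op}\le\sqrt s/n$. Hoeffding's decomposition gives
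$$E_fT=(1-1/n)\theta,\qquad \operatorname{Var}_fT\le2s+4\theta\sqrt s .$$
The kernel of $S$ lies in $[0,1]$. Its conditional mean $\langle\Sigma\Phi(y),\Phi(y)\rangle$ is at most $\sqrt s/n$ and has expectation $s/n^2$. Hence
$$E_fS=(1-1/n)s,\qquad\operatorname{Var}_fS\le2s+4s^{3/2}.$$
The first type error is at most $1/C_\xi+2/C_\xi^2$, which determines $C_\xi$. By Chebyshev's inequality there is $s_1=s_1(\xi)$ such that $P_f[S\le C_\xi]\le\xi/4$ if $s\ge s_1$. If $s<s_1$, the same inequality gives $P_f[T\le C_\xi]\le\xi/4$ for $\theta$ large enough. $\square$

If the two hypotheses hold only up to constants, we multiply $\Phi$ by a small constant before applying the lemma.

Next we choose the kernels. Let $\varphi\in C_c^\infty(-1,1)$ have integral $1$ and vanishing moments of orders $1,\dots,\lfloor\beta\rfloor$. Let $\psi=\varphi^{(J)}$ for an integer $J\ge\sigma+2$. Set
$$\varphi_h(z)=h^{-d}\prod_k\varphi(z_k/h),\qquad\psi_h(z)=\prod_k\psi(z_k/h),\qquad\Omega_h(z)=h^{-d}\prod_k(1+|z_k|/h)^{-2}.$$
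The next lemma says that convolution and deconvolution are both local relative to the weight $p_0$, whatever $f_0$ is.

**Lemma 2.** *For every $h>0$ there is a real function $K_h$ with $K_h\star G=\varphi_h$ and $|K_h|\lesssim A(h)\Omega_h$. Moreover, for all $x,y$,*
$$|K_h(x-y)|\sqrt{p_0(y)}\lesssim A(h)\,\Omega_h(x-y)\sup_{B(x,h)}\sqrt{p_0},\tag{10}$$
$$|\psi_h\star G(y-x)|\inf_{B(x,h)}\sqrt{p_0}\lesssim\frac{h^d}{A(h)}\,\Omega_h(x-y)\sqrt{p_0(y)}.\tag{11}$$

Let $\mathcal M$ be the composition of the $d$ one-dimensional Hardy–Littlewood maximal operators. Splitting $\Omega_h$ into dyadic rectangles and using the maximal theorem in each coordinate gives
$$\int\Omega_h(x-y)|F(y)|\,dy\lesssim\inf_{B(x,h)}\mathcal MF,\qquad\|\mathcal MF\|_2\lesssim\|F\|_2.\tag{12}$$
This will control the interaction between different bandwidths.

We also need a covering adapted to $f_0$. It is of the type used by Fefferman and Phong [7].

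**Lemma 3.** *There are countably many cubes $Q_i=B(x_i,r_i)$ with the following properties. Here $kQ_i=B(x_i,kr_i)$, $P_i=\sup_{3Q_i}p_0$ and $m_i=r_i^{\beta+d}$.*

(a) *The union of the $Q_i$ contains $\{f_0>0\}$ and every $7Q_i$. Each $7Q_i$ meets a bounded number of the $7Q_k$, and these have $r_k\asymp r_i$.*

(b) *On $7Q_i$ we have $f_0\lesssim r_i^\beta$. Under (8) we have $f_0\asymp r_i^\beta$ there.*

(c) *There is a cube $Q_i'\subset7Q_i$, with half-side $c_1r_i$ for a constant $c_1\in(0,1)$, on which $f_0\gtrsim r_i^\beta$ and $p_0\gtrsim P_i$.*

(d) *We have $P_i\gtrsim r_i^\beta/A(r_i)$ and $\sum_im_i\asymp1$.*

A perturbation of $f_0$ on $Q_i$ at scale $h$ has visibility $u_i(h)$ and produces a separation $v_i(h)$, where
$$u_i(h)=\frac{n^2r_i^dh^{4\beta+d}}{A(h)^4P_i^2},\qquad v_i(h)=r_i^dw_ih^{q\beta},\qquad w_i=r_i^{\beta(1-q)}.$$
Note that $v_i(r_i)=m_i$. The ratio $u_i/v_i$ increases continuously from $0$ to $\infty$.

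If $\sum_iu_i(r_i)\le1$, put $h_i=r_i$ for all $i$; we call this the *degenerate case*. Otherwise, for $t>0$, let $h_i$ be the largest $h\le r_i$ with $u_i(h)\le tv_i(h)$. Since $u_i(h_i)\le tm_i$, the sum $\sum_iu_i(h_i)$ is continuous in $t$ and tends to $0$ with $t$. Choose $t$ so that this sum equals $1$. In both cases set
$$V=\sum_iv_i(h_i).$$
In the degenerate case $V\asymp1$. In the other case, the *bulk* $\mathcal I=\{i:h_i<r_i\}$ is nonempty, and
$$\frac1t\le V,\qquad\sum_{i\notin\mathcal I}m_i\le V,\tag{13}$$
$$u_i(h_i)=tv_i(h_i)\quad\text{and}\quad u_i(r_i)>tm_i\qquad\text{for }i\in\mathcal I.\tag{14}$$

By Lemma 3(a), the cubes $7Q_i$ split into a bounded number of disjoint families. So, in either case, there is a finite set $\mathcal J$ such that
$$\text{the cubes }7Q_i,\ i\in\mathcal J,\text{ are disjoint,}\qquad\sum_{i\in\mathcal J}v_i(h_i)\gtrsim V.\tag{15}$$

**Proposition 1.** *We have $V\asymp\mathcal R_q$.*

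*Proof.* Take $h=ch_i$ on $Q_i'$ for $i\in\mathcal J$, and $h=0$ elsewhere. By Lemma 3(c) and $\sum u_i(h_i)\le1$, this function is admissible in (7) for small $c$. Lemma 3(b) and (15) give $\mathcal R_q\gtrsim V$.

The reverse inequality is clear in the degenerate case, since $\mathcal R_q\le1$. Otherwise let $h$ be admissible. A cube $Q_i$ with $i\notin\mathcal I$ contributes at most $\int_{Q_i}f_0\lesssim m_i$. For $i\in\mathcal I$ and $x\in Q_i$, the monotonicity of $u_i/v_i$ gives
$$w_ih(x)^{q\beta}\le w_ih_i^{q\beta}+\frac{n^2h(x)^{4\beta+d}}{t\,A(h(x))^4P_i^2}.$$
On $Q_i$ we have $p_0\le P_i$ and $f_0^{1-q}\asymp w_i$. Integrating and summing gives $\mathcal R_q\lesssim V+1/t\lesssim V$. $\square$

Our test is (9), with $\Phi$ taking values in $\bigoplus_{i\in\mathcal I}\mathbb L_2(2Q_i)$ and defined by
$$\Phi(y)_i(x)=\sqrt{W_i}\,K_{h_i}(x-y),\qquad W_i=\frac{h_i^{2\beta+d}}{A(h_i)^4P_i^2}.\tag{16}$$
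The statistic $T$ is then a weighted version of the deconvolution $U$-statistic of [2]. The division into bulk and tail and the use of a variable bandwidth follow [15, 1, 4]. In the convolution model, the covering is determined by $f_0$, while the weights also involve $p_0$.

## 3. Goodness-of-fit tests

### 3.1. Hölder densities and polynomial noise

We first check that Lemma 1 applies.

**Proposition 2.** *In the nondegenerate case, $\mathcal I$ is finite and the map (16) satisfies*
$$n^2E_{f_0}\langle\Phi(Y_1),\Phi(Y_2)\rangle^2\lesssim1,\qquad\sup_y\|\Phi(y)\|\lesssim1.$$
*For every $f\in\mathcal F$,*
$$\sum_{i\in\mathcal I}w_i\int_{2Q_i}|f-f_0|^q\lesssim V\big(1+n^2\|\mu_f-\mu_{f_0}\|^2\big).\tag{17}$$

*Proof.* Write $A_i=A(h_i)$.

*Second moment.* For $x\in2Q_i$, put
$$F_{i,x}(y)=\frac{K_{h_i}(x-y)\sqrt{p_0(y)}}{A_i\sqrt{P_i}},\qquad D_i=nW_iA_i^2P_i.$$
Since $B(x,h_i)\subset3Q_i$, (10) gives $|F_{i,x}|\lesssim\Omega_{h_i}(x-\cdot)$. Thus $\|F_{i,x}\|_2^2\lesssim h_i^{-d}$, and $|\langle F_{i,x},F_{k,x'}\rangle|\lesssim\mathcal MF_{i,x}(x')$ by (12). Using $2D_iD_k\le D_i^2+D_k^2$ and bounded overlap, we get
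$$\begin{aligned}n^2E_{f_0}\langle\Phi(Y_1),\Phi(Y_2)\rangle^2&=\sum_{i,k\in\mathcal I}D_iD_k\int_{2Q_i}\int_{2Q_k}\langle F_{i,x},F_{k,x'}\rangle^2\,dx'\,dx\\&\lesssim\sum_{i\in\mathcal I}D_i^2\int_{2Q_i}\|\mathcal MF_{i,x}\|_2^2\,dx\\&\lesssim\sum_{i\in\mathcal I}D_i^2r_i^dh_i^{-d}=\sum_{i\in\mathcal I}u_i(h_i)\le1.\end{aligned}$$

*Boundedness.* Put $e_i=h_i^\beta/(A_iP_i)$. Since $|K_h|\lesssim A(h)\Omega_h$ and $\Omega_h\le h^{-d}$,
$$\|\Phi(y)\|^2\lesssim\sum_{i\in\mathcal I}e_i^2\int_{2Q_i}\Omega_{h_i}(x-y)\,dx\lesssim\sum_{i\in\mathcal I}e_i^2\int_{2Q_i}\Omega_{r_i}(x-y)\,dx.\tag{18}$$
The second inequality is checked coordinate by coordinate. If the distance $z$ between the coordinates of $y$ and $x_i$ is at most $4r_i$, the left factor is bounded and the right factor is of order $1$. Otherwise they are of orders $r_ih_i/z^2$ and $r_i^2/z^2$.

By bounded overlap, the last integrals in (18) have a bounded sum over the indices with $r_i$ in any one interval $[r,2r)$. It remains to show that $e_i$ decays geometrically from one such interval to the next.

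Let $\Theta(h)=n^2h^{\beta+d}/(tA(h)^2)$. From $u_i(h_i)=tv_i(h_i)\le tr_i^dh_i^\beta$ we get $\Theta(h_i)\le e_i^{-2}$. Lemma 3(d) gives $e_i\lesssim(h_i/r_i)^\beta$. Therefore
$$\Theta(r_i)\le(r_i/h_i)^{\beta+d+2\sigma}\,\Theta(h_i)\lesssim e_i^{-(3\beta+d+2\sigma)/\beta},$$
that is, $e_i\lesssim\Theta(r_i)^{-c}$ for some $c>0$.

On the other hand, (14) and Lemma 3(d) give $\Theta(r_i)\gtrsim1$ for $i\in\mathcal I$. These radii are thus bounded away from zero, and $\mathcal I$ is finite because $\sum m_i<\infty$. Group the radii into dyadic intervals, starting from the smallest one. Since $\Theta(2r)\ge2\Theta(r)$, the right side of (18) is bounded by a constant times $\sum_{j\ge0}2^{-2cj}$.

*Separation.* Let $\delta=f-f_0$. We have $E_fK_h(x-Y_1)=\varphi_h\star f(x)$, and (14) gives $n^2W_i=tw_ih_i^{(q-2)\beta}$. Hence
$$n^2\|\mu_f-\mu_{f_0}\|^2=t\sum_{i\in\mathcal I}w_ih_i^{(q-2)\beta}\int_{2Q_i}(\varphi_{h_i}\star\delta)^2 .$$
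Taylor's formula gives $\|\delta-\varphi_h\star\delta\|_\infty\lesssim h^\beta$, so
$$|\delta|^q\lesssim h^{q\beta}+h^{(q-2)\beta}(\varphi_h\star\delta)^2.$$
Integrate over each $2Q_i$ with $h=h_i$, and use $1/t\le V$. $\square$

**Theorem 1.** *Under Assumption (G), for every $\beta,L>0$, $f_0\in\mathcal H(\beta,L)$, $\tau\ge0$ and $n\ge2$, the minimax rate for $\|f-f_0\|_1$ over $\mathcal F$ is $\mathcal R_1$. The constants $\mathcal C^*,\mathcal C_*$ depend only on $\beta,d,\xi$ and the law of $\varepsilon_i$.*

*Proof of (5) for Theorem 1.* In the degenerate case, $H_1(\mathcal C^*\mathcal R_1)$ is empty for large $\mathcal C^*$. Otherwise, since $f$ and $f_0$ are densities,
$$\|f-f_0\|_1=2\int(f_0-f)_+\le2\sum_{i\in\mathcal I}\int_{Q_i}|f-f_0|+2\sum_{i\notin\mathcal I}\int_{Q_i}f_0 .$$
By (13) and (17), this is $\lesssim V(1+n^2\|\mu_f-\mu_{f_0}\|^2)$. Lemma 1 and Propositions 1 and 2 conclude the proof. $\square$

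**Theorem 2.** *Let Assumption (G) hold, and let $f_0\in\mathcal H(\beta,L)$ satisfy (8).*

(1) *Over $\mathcal F_B$, the minimax rate for each of $H^2$, $\mathrm{KL}$ and $\chi^2$ is $\mathcal R_2$.*

(2) *If each $1/M_k$ is a polynomial, then $\mathcal R_2$ is also the minimax rate for $H^2$ over the whole class $\mathcal F$.*

(3) *Over $\mathcal F$, testing in $\mathrm{KL}$ or $\chi^2$ is impossible: $\mathrm{Err}(\rho)=1$ for all $n$ and $\rho$.*

*In (1) and (2), the constants depend only on $\beta,d,\xi,B,C_0$ and the law of $\varepsilon_i$.*

Part (2) covers Laplace noise, sums of Laplace variables and gamma noise of integer shape. In particular it covers both noises simulated in [2], and it allows alternatives with arbitrarily heavy tails. Part (3) shows that (1) needs some restriction on the alternatives. Its analogue for discrete laws is known [5].

*Proof of (5) for Theorem 2.* The divergences in (1) and (2) are bounded on the classes concerned, so the degenerate case is again trivial. On $\mathcal F_B$ we have $(f-f_0)^2/f_0\le B^2f_0$. Use this bound on the cubes with $i\notin\mathcal I$, and use (17) with Lemma 3(b) on the others. This gives $\chi^2\lesssim V(1+n^2\|\mu_f-\mu_{f_0}\|^2)$ and proves (1).

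For (2) we must also test the mass that $f$ puts outside the bulk. Take $\vartheta\in C_c^\infty(B(0,2))$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $B(0,1)$. Put
$$\omega(x)=\prod_{i\in\mathcal I}\big\{1-\vartheta((x-x_i)/r_i)\big\}.$$
Then $\omega=0$ on $\bigcup_{\mathcal I}Q_i$ and $\omega=1$ outside $\bigcup_{\mathcal I}2Q_i$. So $\int\omega f_0\lesssim V$, and
$$H^2\le\sum_{i\in\mathcal I}\int_{2Q_i}\frac{(f-f_0)^2}{f_0}+\int\omega(f+f_0)\lesssim V\big(1+n^2\|\mu_f-\mu_{f_0}\|^2\big)+\Big|\int\omega(f-f_0)\Big|.\tag{19}$$

Apply the differential operator $\prod_k(1/M_k)(\tau\partial_k)$ to $\omega$, and call the result $Z$. Fourier inversion applied to $\omega-1$ shows that $E_fZ(Y_1)=\int\omega f$. We have $Z=\omega+U$, where $U$ is a fixed linear combination of the functions $\tau^{|\alpha|}\partial^\alpha\omega$ with $1\le|\alpha|\le\sigma$.

Let $\mathcal I'$ be the set of $i\in\mathcal I$ for which $2Q_i$ meets some $Q_k$ with $k\notin\mathcal I$. A point near which $\omega$ is not constant lies in some $2Q_i$ with $i\in\mathcal I$, and in no $Q_k$ with $k\in\mathcal I$. By Lemma 3(a), it lies in $\bigcup_{\mathcal I'}2Q_i$. Hence $\mathcal I'\ne\emptyset$, and
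$$|U|\lesssim\sum_{i\in\mathcal I'}A(r_i)I_{2Q_i},\qquad\sum_{i\in\mathcal I'}m_i\lesssim\sum_{k\notin\mathcal I}m_k\le V.$$

For $i\in\mathcal I$, Lemma 3(d) and the inequality $u_i(r_i)>tm_i\ge m_i/V$ give
$$A(r_i)m_i\lesssim A(r_i)^2P_ir_i^d\le n\,m_i^{3/2}V^{1/2}.$$
It follows that $1\le A(r_i)\lesssim nV$ for $i\in\mathcal I'$. Consequently $|Z|\lesssim nV$, and
$$E_{f_0}[|U|+U^2]\lesssim\sum_{i\in\mathcal I'}A(r_i)^2P_ir_i^d\lesssim nV^2.$$
The observed mass outside the bulk is controlled by the same boundary terms:
$$E_{f_0}\omega(Y_1)=\int\omega f_0-E_{f_0}U(Y_1)\lesssim V+nV^2\lesssim nV^2 .$$
Thus $E_{f_0}Z^2\lesssim nV^2$.

Lemma 1 now applies to the scalar map $Z/(nV)$. It gives a test that detects $|\int\omega(f-f_0)|\ge CV$. Reject when either this test or the test based on (16) rejects. By (19), this proves (2). $\square$

**Remark 1.** For nulls with polynomial tails, Assumption (G) can be replaced by conditions on the characteristic functions alone. Suppose that the noise coordinates are independent and have moments of all orders, and that (4) holds on the imaginary axis for all $j\ge0$. Suppose also that $f_0(y)\le Cf_0(x)(1+|x-y|)^N$ for some $N$. Then Theorems 1 and 2 remain true, with constants depending also on $f_0,L,\tau$. The proof is at the end of the Appendix.

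We now evaluate (7) for a fixed null.

**Corollary 1.** *Let Assumption (G) hold. Fix $f_0$, $L$ and $\tau>0$, let $n\to\infty$, and put $\kappa=4+(4\sigma+d)/\beta$. The rate in total variation equals $n^{-2/\kappa}=n^{-2\beta/(4\beta+4\sigma+d)}$ if and only if*
$$\int_{\{f_0>0\}}p_0^{2/(\kappa-1)}<\infty.$$
*Otherwise it is slower. For $d=1$ and standard Laplace noise, the rates are those of Table 1.*

**Table 1.** *Testing rates for $d=1$, $\tau=1$ and Laplace noise*

| Null density (flat) | Total variation | $H^2$ over $\mathcal F$; $\mathrm{KL}$ and $\chi^2$ over $\mathcal F_B$ |
|---|---|---|
| $\asymp(1+\lvert x\rvert)^{-1-\nu}$, $\nu<(\kappa-3)/2$ | $n^{-\gamma(\nu)}$ | $n^{-\gamma(\nu)}$ |
| $\asymp(1+\lvert x\rvert)^{-1-\nu}$, $\nu>(\kappa-3)/2$ | $n^{-2/\kappa}$ | $n^{-\gamma(\nu)}$ |
| $\asymp e^{-\lambda\lvert x\rvert}$, $\lambda<1$ | $n^{-2/\kappa}$ | $n^{-2/(\kappa-2)}$ |
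| $\asymp e^{-\lambda\lvert x\rvert}$, $\lambda>1$ | $n^{-2/\kappa}$ | $n^{-2/(\kappa-2/\lambda)}$ |
| $N(0,1)$ | $n^{-2/\kappa}$ | $n^{-2/\kappa}(\log n)^{-(\kappa-1)/(2\kappa)}e^{-4\kappa^{-3/2}\sqrt{\log n}}$ |

*Note.* Here $\kappa=4+9/\beta$ and $\gamma(\nu)=2\nu/\{(\kappa-2)\nu+\kappa-3\}$.

The last column improves as the tails of $f_0$ get lighter, until they match those of the noise. It then gets worse. In particular, a Gaussian null is polynomially harder to test than a Student null with many degrees of freedom. The reason is that observations in the far tail are then mostly central values of $X_i$ displaced by the noise.

*Proof.* For fixed $\tau>0$ and bounded $h$, we have $A(h)\asymp h^{-\sigma}$. Changing a constraint in (7) by a constant factor changes the value by at most a constant factor. With $a=h^\beta$,
$$\mathcal R_q\asymp\sup\Big\{\int a^qf_0^{1-q}:\ 0\le a\le f_0,\ n^2\int a^\kappa p_0^{-2}\le1\Big\}.$$
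For $q=1$, Hölder's inequality and monotone convergence show that $n^{2/\kappa}$ times this supremum increases to $(\int_{\{f_0>0\}}p_0^{2/(\kappa-1)})^{1-1/\kappa}$. This proves the first assertion, and the entries $n^{-2/\kappa}$.

For the other entries, pointwise maximization of the Lagrangian gives the maximizer
$$a=\min\big\{f_0,\ (t\,p_0^2f_0^{1-q})^{1/(\kappa-q)}\big\},$$
where $t$ makes the constraint an equality. In the first three rows $p_0\asymp f_0$, and in the last two $p_0\asymp e^{-|x|}$. Replace $f_0$ and $p_0$ by these explicit forms. Then $a=f_0$ exactly on a set $\{|x|\ge z_n\}$.

On $\{|x|<z_n\}$, both integrands are multiples of one function. That function is either a power of $1+|x|$ with exponent larger than $-1$, or grows at an exponential or Gaussian rate. In each case the integrals over $\{|x|<z_n\}$ have the same order as those over $\{|x|\ge z_n\}$. Thus
$$n^2\int_{|x|\ge z_n}f_0^\kappa p_0^{-2}\asymp1,\qquad\mathcal R_q\asymp\int_{|x|\ge z_n}f_0 .$$
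This gives the first four rows. In the last row, $n^2e^{-\kappa z_n^2/2+2z_n}\asymp z_n$. Hence $z_n=2\sqrt{(\log n)/\kappa}+O(1)$, and $\mathcal R_2\asymp e^{-z_n^2/2}/z_n\asymp n^{-2/\kappa}z_n^{1/\kappa-1}e^{-2z_n/\kappa}$. $\square$

### 3.2. The other setups

In this subsection $f_0$, $L$ and $\tau>0$ are fixed, and $n$ is large. Constants may depend on all fixed quantities. The rates in supremum norm coincide with the estimation rates, which Lounici and Nickl [12] obtained for $d=1$.

**Theorem 3.** *Under Assumption (G), the minimax rate for $\|f-f_0\|_\infty$ over $\mathcal F$ is $(\log n/n)^{\beta/(2\beta+2\sigma+d)}$.*

*Proof of (5) for Theorem 3.* Let $h=(\log n/n)^{1/(2\beta+2\sigma+d)}$ and
$$Z_x=\frac1n\sum_kK_h(x-Y_k)-\varphi_h\star f_0(x).$$
Reject if $|Z_x|>Ch^\beta$ at some point of the grid $h^{\beta\vee1}\mathbb Z^d$.

The densities in $\mathcal F$ and their derivatives up to order $\lfloor\beta\rfloor$ are uniformly bounded (see the proof of Lemma 3). So some grid point has $|E_fZ_x|\ge\|f-f_0\|_\infty-O(h^\beta)$, while $\operatorname{Var}_fZ_x\lesssim n^{-1}h^{-2\sigma-d}=o(h^{2\beta})$. This bounds the second type error.

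Under $H_0$, the moments $s_x=E_{f_0}K_h(x-Y_1)^2$ are at most some $\bar s\asymp h^{-2\sigma-d}$. By Lemma 2, their sum over the grid is at most $n^{C'}\bar s$. Take $\lambda=(\log n/(n\bar s))^{1/2}$. Then $\lambda\|K_h\|_\infty\to0$, so
$$E_{f_0}\cosh(\lambda nZ_x)-1\le e^{n\lambda^2s_x}-1\le ns_x/\bar s .$$
Since $\lambda nh^\beta\asymp\log n$, Markov's inequality bounds the first type error by $n^{C'+1}/(\cosh(cC\log n)-1)$. This tends to $0$ for large $C$. $\square$

The next assumption covers Gaussian and stable noise, with Gaussian, logistic or Student nulls. A hat denotes the Fourier transform.

**Assumption (E).** For some $0<s\le2$, we have $ce^{-C|u|^s}\le|\widehat G(u)|\le Ce^{-c|u|^s}$. The density $f_0$ is positive, and $\log f_0$ has bounded second derivatives. Both $G$ and $f_0$ have a finite moment of some order $\nu>0$.

**Theorem 4.** *Let Assumption (E) hold, and put*
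$$a_n=(\log n)^{-\beta/s},\qquad\mathcal V_q=\int\min(f_0,a_n)^qf_0^{1-q}.$$
*Over $\mathcal F$, the minimax rate is $a_n$ in supremum norm and $\mathcal V_1$ in total variation. Over $\mathcal F_B$, it is $\mathcal V_2$ for each of $H^2$, $\mathrm{KL}$ and $\chi^2$.*

*Proof of (5) for Theorem 4.* Take a real Schwartz kernel $K$ such that $\widehat K$ has compact support and equals $1$ near $0$. Let $h=C(\log n)^{-1/s}$, with $C$ so large that $|\widehat G|\gtrsim n^{-1/4}$ on the support of $\widehat K(h\,\cdot)$. Let $f_n$ be the estimator with Fourier transform
$$\frac{\widehat K(hu)}{\widehat G(u)}\cdot\frac1n\sum_ke^{iu\cdot Y_k}.$$
Uniformly over $\mathcal F$,
$$E_f\|f_n-f\|_\infty\lesssim h^\beta+n^{-1/2}\int|\widehat K(hu)/\widehat G(u)|\,du\lesssim a_n .$$
Rejecting for large values of $\|f_n-f_0\|_\infty/a_n$ therefore detects every $f$ with $\|f-f_0\|_\infty\ge C'a_n$. Any other $f$ satisfies $(f_0-f)_+\lesssim\min(f_0,a_n)$, so $\|f-f_0\|_1\lesssim\mathcal V_1$. If such an $f$ lies in $\mathcal F_B$, then $|f-f_0|\lesssim\min(f_0,a_n)$, so $\chi^2\lesssim\mathcal V_2$. $\square$

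## 4. Lower bounds

We use Ingster's second moment method [8]. If a mixture of the laws of $(Y_1,\dots,Y_n)$ under alternatives in $H_1(\rho)$ has $\chi^2$ divergence $x$ from the null law, then $\mathrm{Err}(\rho)\ge1-\sqrt x/2$.

Perturbations with disjoint supports overlap after convolution. The next lemma shows that they remain almost orthogonal in $\mathbb L_2(1/p_0)$, even when their scales differ.

**Lemma 4.** *Let Assumption (G) hold. Let $B_j=B(z_j,s_j)$ be finitely many disjoint cubes with $\inf_{B_j}p_0>0$. Put $\delta_j=s_j^\beta\psi_{s_j}(\cdot-z_j)$ and*
$$\Gamma_{jk}=n\int\frac{(\delta_j\star G)(\delta_k\star G)}{p_0},\qquad\lambda_j=\frac{ns_j^{2\beta+d}}{A(s_j)^2\inf_{B_j}p_0}.$$
*Then $\delta_j\star G$ vanishes where $p_0$ does, and $\Gamma_{jk}=\sqrt{\lambda_j\lambda_k}\,\gamma_{jk}$ with $\sum_k\gamma_{jk}^2\lesssim1$ for each $j$. In particular, $\|\Gamma\|_{HS}^2\lesssim\sum_j\lambda_j^2$.*

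*Proof.* The first claim follows from (11). So does the bound
$$|F_j|\lesssim s_j^{d/2}\,\Omega_{s_j}(z_j-\cdot),\qquad\text{where }F_j=\sqrt{n/\lambda_j}\,(\delta_j\star G)/\sqrt{p_0}.$$
We have $\gamma_{jk}=\langle F_j,F_k\rangle$. By (12) and disjointness,
$$\sum_k\gamma_{jk}^2\lesssim\sum_ks_k^d\inf_{B_k}(\mathcal MF_j)^2\lesssim\|\mathcal MF_j\|_2^2\lesssim1.$$
For the last claim, use $2\lambda_j\lambda_k\le\lambda_j^2+\lambda_k^2$. $\square$

*Proof of (6) in Theorem 1 and in Theorem 2(1), (2).* Take $\mathcal J$ from (15). For $i\in\mathcal J$, place in $Q_i'$ a number $\asymp(r_i/h_i)^d$ of disjoint cubes of half-side $c_1h_i$. Call all these cubes $B_j$. For independent uniform signs $\theta_j$, set
$$f_\theta=f_0+\eta\sum_j\theta_j\delta_j .$$
Each $\delta_j$ has integral zero and satisfies (2) with a bounded constant. Since the supports are disjoint, the sum satisfies (2) with at most twice that constant. Also $|\delta_j|\lesssim f_0$ by Lemma 3(c). For a small constant $\eta$, we therefore have $f_\theta\in\mathcal F$ and $f_0/2\le f_\theta\le2f_0$. By Lemma 3(b) and (15), for every $\theta$,
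$$\int|f_\theta-f_0|^qf_0^{1-q}\gtrsim\eta^q\sum_{i\in\mathcal J}v_i(h_i)\gtrsim\eta^qV .$$
For $q=2$, the same lower bound holds for $H^2$ and $\mathrm{KL}$, because $f_\theta\le2f_0$.

By Lemmas 3(c) and 4,
$$\|\Gamma\|_{HS}^2\lesssim\sum_{i\in\mathcal J}\Big(\frac{r_i}{h_i}\Big)^d\frac{n^2h_i^{4\beta+2d}}{A(h_i)^4P_i^2}=\sum_{i\in\mathcal J}u_i(h_i)\le1 .$$
Let $\theta'$ be an independent copy of $\theta$. One plus the $\chi^2$ divergence of the mixture equals
$$E\Big(1+\frac{\eta^2}n\theta^\top\Gamma\theta'\Big)^n\le Ee^{\eta^2\theta^\top\Gamma\theta'}\le\det(I-\eta^4\Gamma^2)^{-1/2}\le\big(1-\eta^4\|\Gamma\|_{HS}^2\big)^{-1/2}.$$
The first inequality holds because the bracket equals $\int(f_\theta\star G)(f_{\theta'}\star G)/p_0\ge0$. The second follows by replacing the signs with standard Gaussian variables, using $\cosh x\le e^{x^2/2}$. For small $\eta$, the last expression is as close to $1$ as we wish. Proposition 1 concludes the proof. $\square$

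*Proof of Theorem 2(3).* Take $f=(1-\eta)f_0+\eta f_0(\cdot-z)$, which lies in $\mathcal F$. The total variation distance between the two laws of the sample is at most $n\eta$. Fix a cube $Q$ with $\int_Qf_0\ge1/2$. As $|z|\to\infty$, the set $z+Q$ has $f$-mass at least $\eta/2$, while its $f_0$-mass tends to $0$. Hence $\chi^2\ge\mathrm{KL}\to\infty$. So $\mathrm{Err}(\rho)\ge1-n\eta$ for every $\eta\in(0,1)$. $\square$

*Proof of (6) in Theorem 3.* Keep the bandwidth $h$ of the upper bound. In one fixed cube $Q_i'$, place $N\asymp h^{-d}$ disjoint cubes of half-side $h$. For small $\eta$, the densities $f_0+\eta\delta_j$ lie in $\mathcal F$, at distance $\asymp\eta h^\beta$ from $f_0$ in supremum norm.

Here $\lambda_j\asymp\log n$. Lemma 4 gives $|\Gamma_{jk}|\le C\log n$ and $\sum_k|\Gamma_{jk}|\lesssim\sqrt N\log n$. The $\chi^2$ divergence of the uniform mixture is at most
$$N^{-2}\sum_{j,k}\big(e^{\eta^2\Gamma_{jk}}-1\big)\le n^{C\eta^2}N^{-2}\sum_{j,k}\eta^2|\Gamma_{jk}|\lesssim n^{C\eta^2}N^{-1/2}\log n .$$
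This tends to $0$ for small $\eta$. $\square$

*Proof of (6) in Theorem 4.* One alternative is enough. It is a fast oscillation whose envelope is close to $\min(f_0,a_n)$ and almost band-limited.

We use the following fact twice. If $0\le F\le b$ and $\int|x|^\nu F\lesssim1$, then splitting the integral at $|x|=b^{-1/(d+\nu)}$ gives
$$\int F\lesssim b^{\nu/(d+\nu)}.\tag{20}$$
Write $a=a_n$, and note that $\mathcal V_q\gtrsim a^q$. By (20), we can fix $N$ so that $\{f_0<4a^N\}$ has $f_0$-mass $o(a^2)$. Put
$$E=\min(f_0,a)\,I[f_0\ge a^N],\qquad T=C_*(\log n)^{1/s},$$
where the constant $C_*$ is chosen below.

Since $\log f_0$ is bounded above and has bounded Hessian, $\|\nabla\log f_0\|^2\lesssim1+\log_+(1/f_0)$, where $\|\cdot\|$ is the Euclidean norm. Hence, whenever $f_0(x)\ge a^N$,
$$|\log f_0(x+y)-\log f_0(x)|\le C\sqrt{\log T}\,\|y\|+C_2\|y\|^2.\tag{21}$$
Let $k$ be the largest even integer not exceeding $T/2$. Define
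$$W(y)=c_k\,e^{-(C_2+1)\|y\|^2}\prod_{j=1}^d\Big(\frac{\sin y_j}{y_j}\Big)^k,\qquad\delta(x)=\eta\,(W\star E)(x)\cos(Tx_1),$$
where $c_k\asymp k^{d/2}$ makes $W$ a probability density.

*Size.* The product in $W$ is at most $\exp\{-ck\min(\|y\|^2,1)\}$, and $\log T=o(k)$. So the exponential of the right side of (21) has a bounded integral against $W$. This gives $W\star E\lesssim\min(f_0,a)$.

Conversely, $W\gtrsim k^{d/2}$ on $\{\|y\|\le k^{-1/2}\}$, and the right side of (21) is $o(1)$ there. So $W\star E\gtrsim\min(f_0,a)$ on $\{f_0\ge2a^N\}$. Pair each $x\in\{f_0\ge4a^N\}$ with its translate by $\pi/(2T)$ in the first coordinate. The values of $f_0$ at the two points have ratio $1+o(1)$, and $|\cos(Tx_1)|\ge2^{-1/2}$ at one of them. Therefore
$$\int|\delta|^qf_0^{1-q}\gtrsim\eta^q\mathcal V_q,\qquad\|\delta\|_\infty\gtrsim\eta a.\tag{22}$$

*Smoothness.* For $|\alpha|\le\lfloor\beta\rfloor+1$, we have $\|\partial^\alpha W\|_1\lesssim k^{|\alpha|}$, and so $\|\partial^\alpha\delta\|_\infty\lesssim\eta aT^{|\alpha|}$. Thus $\delta$ satisfies (2) with a constant $\lesssim\eta aT^\beta=\eta C_*^\beta$.

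*Visibility.* The function $\widehat W$ is $c_k$ times a fixed Gaussian function convolved with a probability measure on $[-k,k]^d$. Hence $|\widehat\delta(u)|\lesssim T^{d/2}e^{-cT^2}$ for $|u|\le T/4$, while $|\widehat\delta|\le1$ everywhere. Since $s\le2$,
$$\|\delta\star G\|_\infty\le\int|\widehat\delta\,\widehat G|\lesssim e^{-c'T^s}=n^{-c'C_*^s},$$
where $c'$ does not depend on $C_*$. Also $|\delta\star G|\lesssim p_0$. By (20), $\|\delta\star G\|_1\le n^{-2}$ if $C_*$ is large enough. In particular $|\int\delta|\le n^{-2}$.

Now choose $\eta$ small and put $f=(f_0+\delta)/(1+\int\delta)$. Then $f\in\mathcal F$ and $f\le2f_0$, and (22) holds with $f-f_0$ in place of $\delta$. Finally $n\|f\star G-p_0\|_1\to0$, so the sum of the two errors of any test is at least $1-o(1)$. $\square$

## Appendix

*Proof of Lemma 2.* If $\tau=0$, take $K_h=\varphi_h$. Let $\tau>0$, and suppose first that $d=1$. Put $\Lambda(\zeta)=\int e^{\zeta x}\varphi(x)\,dx$, $T=\tau/h$ and
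$$F_1(\zeta)=\Lambda(\zeta)/M(T\zeta),\qquad F_2(\zeta)=(-\zeta)^J\Lambda(\zeta)M(T\zeta).$$
For real $\lambda$ with $\tau\lambda$ in the strip of Assumption (G), and $\zeta=h\lambda+iv$, we have
$$K_h(z)=\frac1{2\pi h}\int e^{-\zeta z/h}F_1(\zeta)\,dv,\qquad\psi_h\star G(z)=\frac1{2\pi}\int e^{-\zeta z/h}F_2(\zeta)\,dv.\tag{23}$$
For $\lambda=0$, the first formula is the definition of $K_h$ and the second is Fourier inversion. Cauchy's theorem gives the other values of $\lambda$, because $|\Lambda^{(j)}(\zeta)|\lesssim e^{h|\lambda|}(1+|\zeta|)^{-N}$ for all fixed $j,N$.

Let $\lambda$ be $0$ or a finite one of the numbers $\pm b_\pm/(2\tau)$. Then $1+T|\zeta|\asymp1+T|v|$. By (4), $|(1/M)^{(j)}(w)|\lesssim(1+|w|)^{\sigma-j}$ for $j\le2$. Hence
$$\int(|F_1|+|F_1''|)\,dv\lesssim e^{h|\lambda|}\sum_{j=0}^2T^j\int\frac{(1+T|v|)^{\sigma-j}}{(1+|v|)^N}\,dv\lesssim e^{h|\lambda|}A(h).$$
When $j=2>\sigma$, we used $T^2(1+T|v|)^{\sigma-2}\le T^\sigma|v|^{\sigma-2}$, which is locally integrable since $\sigma>1$.

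Next, $1+T|\zeta|\ge(1+T)\min(1,|\zeta|)$. So $T^j|M^{(j)}(T\zeta)|\lesssim A(h)^{-1}\max(1,|\zeta|^{-\sigma-j})$. The zero of order $J\ge\sigma+2$ cancels these singularities, and
$$\int(|F_2|+|F_2''|)\,dv\lesssim e^{h|\lambda|}/A(h).$$

Integrate twice by parts in (23). Take $\lambda=0$ for $|z|\le h$, and $\lambda=\pm b_\pm/(2\tau)$ for $\pm z>h$. We obtain
$$|K_h(z)|\lesssim\frac{A(h)\Omega_h(z)}{\sqrt{\mathcal E(z)}},\qquad|\psi_h\star G(z)|\lesssim\frac{h^d\,\Omega_h(z)}{A(h)\sqrt{\mathcal E(z)}},\tag{24}$$
where $\mathcal E(z)=1$ for $|z|\le h$ and $\mathcal E(z)=\exp\{b_\pm(|z|-h)/\tau\}$ for $\pm z>h$.

If $b_-=\infty$, the bounds (24) mean that both functions vanish for $z<-h$. This follows by letting $\lambda\to-\infty$ in (23), since $\int(|F_1|+|F_2|)\,dv\lesssim A(h)e^{h|\lambda|}$ uniformly in $\lambda\le0$. In all cases $K_h$ is integrable, and comparing Fourier transforms gives $K_h\star G=\varphi_h$.

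For general $d$, take tensor products. Then (24) holds with $\mathcal E$ equal to the product of the one-dimensional factors. Let $z^\circ$ be the coordinatewise projection of $z$ onto $[-h,h]^d$. Apply (3) in each coordinate and convolve with $f_0$. This gives
$$p_0(x')\lesssim\mathcal E(z)\,p_0(x'+z-z^\circ)\qquad\text{for all }x',\text{ whenever }\mathcal E(z)<\infty.$$
Taking $z=x-y$ and $x'=y$ gives (10). Taking $z=y-x$ and $x'=x+z^\circ$ gives (11). $\square$

*Proof of Lemma 3.* Put
$$\ell(x)=\max_{|\alpha|\le\lfloor\beta\rfloor}|\partial^\alpha f_0(x)|^{1/(\beta-|\alpha|)}.$$
Then $f_0\le\ell^\beta$, and $f_0\asymp\ell^\beta$ under (8). Taylor expansion of each derivative gives, for some $C_1\ge1$,
$$\ell(y)\le C_1(\ell(x)+|x-y|).\tag{25}$$
Let $r(x)=\ell(x)/(28C_1)$. If $|x-y|\le7r(x)+7r(y)$, then (25) shows that $\ell(x)$ and $\ell(y)$ differ by at most the factor $2C_1$.

Choose a maximal disjoint family of cubes $B(x_i,r(x_i)/(4C_1))$ with $\ell(x_i)>0$, and put $r_i=r(x_i)$. By maximality, each $x$ with $\ell(x)>0$ satisfies $|x-x_i|\le(r(x)+r_i)/(4C_1)<r_i$ for some $i$. So the $Q_i$ cover $\{\ell>0\}$. Intersecting cubes $7Q_i$ have comparable sizes, and a volume count bounds the number of neighbors. Also $\ell\asymp r_i$ on $7Q_i$. This proves (a) and (b).

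We claim that, for every $y\in6Q_i$,
$$B(y,r_i)\text{ contains a cube }B(y',2c_1r_i)\text{ on which }f_0\gtrsim r_i^\beta.\tag{26}$$
Let $F(v)=\ell(y)^{-\beta}f_0(y+\ell(y)v)$. Its derivatives at $0$ of order at most $\lfloor\beta\rfloor$ have maximal modulus $1$. By equivalence of norms on polynomials, its Taylor polynomial reaches modulus $cs^{\lfloor\beta\rfloor}$ on $B(0,s)$, for $s\le1$. The remainder there is at most $Cs^\beta$. Fix a small $s$, chosen also so that $2s\ell(y)\le r_i$. Since $F\ge0$, we get $F\gtrsim1$ at some point of $B(0,s)$. The functions $F$ have a common modulus of continuity on $B(0,1)$, and (26) follows.

By (a), (b) and (26), $\sum_im_i\asymp\int f_0=1$. In particular $\ell\lesssim1$. Thus the densities in a Hölder class and their derivatives up to order $\lfloor\beta\rfloor$ are uniformly bounded.

Next, the $k$th noise coordinate lies in $[-s,s]$ with probability $\gtrsim s^{\sigma_k}$, for $s\le1$. If $b_-<\infty$, this holds because (3) bounds $g_k$ below on $[-1,1]$. If $b_-=\infty$, then (4) forces the coordinate to be nonnegative. The probability is then at least $M_k(-\lambda)-e^{-\lambda s/2}M_k(-\lambda/2)$, and we take $\lambda=C/s$ with $C$ large. Consequently $G(B(0,c_1r_i))\gtrsim1/A(r_i)$. In the notation of (26),
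$$p_0\gtrsim r_i^\beta/A(r_i)\quad\text{on }B(y',c_1r_i).\tag{27}$$
Taking $y=x_i$ completes the proof of (d).

For (c), take $y=x_i+5r_i(1,\dots,1)$ and $Q_i'=B(y',c_1r_i)$. Suppose first that $r_i\le\tau$. For $x\in3Q_i$ and $x'\in Q_i'$, all coordinates of $x'-x$ lie in $[0,9\tau]$, so (3) gives $p_0(x)\lesssim p_0(x')$. Suppose now that $r_i>\tau$. Then (25) gives $P_i\lesssim E(r_i+\tau|\varepsilon_1|)^\beta\lesssim r_i^\beta$, while (27) gives $p_0\gtrsim r_i^\beta$ on $Q_i'$. $\square$

*Proof of Remark 1.* It suffices to establish Lemma 3, and Lemma 2 for $h\lesssim1$. The hypotheses give $p_0\asymp f_0$. Parts (a) and (b) of Lemma 3, the claim (26) and the bound $r_i\lesssim1$ do not involve the noise. Hence $p_0\asymp f_0\asymp r_i^\beta$ on $7Q_i$, which gives (c) and (d).

For Lemma 2, take $N$ to be an integer and $J\ge\sigma+2+N$. Use (23) with $\lambda=0$, and integrate by parts $N$ more times. Multiplication by $z$ corresponds to the operator $h\,\partial_v$, and each application costs a factor $\lesssim h+\tau\lesssim1$. So (24) holds with $\mathcal E(z)=(1+|z|)^{2N}$. Since $p_0(y)\lesssim p_0(x)(1+|x-y|)^N$ for all $x,y$, the bounds (10) and (11) follow. $\square$
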